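\documentclass[12pt]{article}
\usepackage[margin=1.125in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Share}{\mathsf{Share}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\POLY}{\mathrm{POLY}}
\newcommand{\PP}{\POLY_{d,m}(\F)^\ell}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{A Characterization of Optimal-Rate Homomorphic Secret Sharing Schemes Without Linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{Homomorphic Secret Sharing} (HSS) scheme, $s$ servers hold $t$-private shares of some inputs, and each sends one message from which a client recovers a function of those inputs. For \emph{linear} schemes that evaluate $\ell$ polynomials of degree $d$ in $m$ variables over $\F_q$, the best download rate is $(s-dt)/s$. Blackwell and Wootters showed that the linear schemes attaining this rate correspond to \emph{optimal labelweight codes}.

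We remove the linearity hypothesis. Once $m$ is large enough, no perfectly correct scheme has rate above $(s-dt)/s$, whatever its sharing and reconstruction algorithms. At this rate, after the messages are renamed, reconstruction must be linear over the prime field and must be given by an optimal labelweight code. Two variables suffice in degree one, $O(s\log(s\ell\log q))$ suffice in degree two, and $O(d2^d\ell s/(s-dt))$ suffice in general. We also show that for $d\ge2$ the number of variables has to grow with $\ell$: for fixed $m$, a construction based on hat guessing exceeds the rate $(s-dt)/s$ with no error. For three servers and degree two over a fixed field, the threshold is $m=\Theta(\log\ell)$.
\end{abstract}

\section{Introduction}

\emph{Homomorphic Secret Sharing} (HSS) lets a group of servers compute on secret-shared data without talking to one another~\cite{Ben86,BGILT18}. An algorithm $\Share$ splits each input among $s$ servers, so that any $t$ of them learn nothing. Given a function, server $j$ runs an algorithm $\Eval$ on its shares and sends an \emph{output share} $z_j$ to a client. The client obtains the value of the function as $\Rec(z_1,\dots,z_s)$. The \emph{download rate} is the length of this value divided by the total length of the output shares.

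We consider the class $\PP$, where $\F=\F_q$. Its members are $\ell$-tuples of $m$-variate polynomials of degree at most $d$, each evaluated on its own inputs. The number $\ell$ is the \emph{amortization parameter}. Throughout, we write
\[ k=s-dt \]
and assume that $d,t,k\ge1$. A scheme is \emph{linear} if $\Share$ and $\Rec$ are $\F$-linear. Linear schemes of optimal rate are understood in terms of \emph{labelweight} (Definition~\ref{def:lw}), a form of distance that counts the servers on which a codeword is nonzero.

\begin{theorem}[\cite{FIKW22,BW23}]\label{thm:old}
Let $m\ge d$. A $t$-private $s$-server linear HSS scheme for $\PP$ has download rate at most $k/s$. If equality holds, then the matrix of $\Rec$ generates a code of rate $k/s$ and labelweight at least $dt+1$. Every such code arises from a scheme.

The dimension of such a code over $\F_q$ is $jk$ for an integer $j$. If $\min\{k,dt\}\ge2$ then $q^j\ge\max\{k,dt\}+1$. Such a code exists whenever $q^j\ge s-1$.
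\end{theorem}

The rate bound is due to Fosli, Ishai, Kolobov and Wootters~\cite{FIKW22}. The characterization and the stated bounds on $j$ are the main results of Blackwell and Wootters~\cite{BW23}.

Linearity is built into this characterization, since the code is by definition the row span of $\Rec$. It is also a real restriction: in some cases the rate $k/s$ can be exceeded using nonlinear reconstruction and a small probability of error~\cite{FIKW22}. This suggests two questions.
\begin{itemize}
\item[(1)] Do labelweight codes describe \emph{all} schemes of rate $k/s$? In particular, can nonlinear schemes reach this rate with less amortization?
\item[(2)] Can a \emph{perfectly correct} scheme exceed the rate $k/s$?
\end{itemize}

\subsection{Main Results}

Both answers depend on how the number of variables $m$ compares with $\ell$. All schemes below are perfectly correct and perfectly private. We write $q=p^e$ with $p$ prime, and logarithms are to base $2$ unless a base is shown.

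\paragraph{(1) A characterization of all optimal-rate HSS schemes.} Put
\[
m_0=\begin{cases}
2 & d=1,\\
125\,s\log(s\ell\log q) & d=2,\\
d\,2^{d+3}\,\ell s/k & d\ge3.
\end{cases}
\]

\begin{theorem}[Optimal HSS schemes are equivalent to optimal labelweight codes]\label{thm:main}
Let $m\ge m_0$, and let $\pi$ be any $t$-private $s$-server HSS scheme for $\PP$, linear or not. Then the download rate of $\pi$ is at most $k/s$.

If equality holds, then $h=e\ell/k$ is an integer, and each server's set of output shares can be identified with $\F_p^h$ in such a way that $\Rec$ is $\F_p$-linear. Its matrix generates a code over $\F_p$ of rate $k/s$ and labelweight at least $dt+1$.

Conversely, for every $m$, every code over $\F_p$ with dimension $e\ell$, rate $k/s$ and labelweight at least $dt+1$ arises from such a scheme.
\end{theorem}

No algebraic structure is assumed on the shares or on the messages, and the shares may be arbitrarily long. The group structure on the messages is part of the conclusion. As an application, the limits on amortization in Theorem~\ref{thm:old} extend to all schemes.

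\begin{corollary}[Amortization for arbitrary schemes]\label{cor:amort}
Let $m\ge m_0$. A $t$-private $s$-server HSS scheme for $\PP$ of rate $k/s$ exists if and only if $Q=q^{\ell/k}$ is an integer and there is an $\F_p$-linear MDS code of length $s$ and size $Q^k$ over an alphabet of size $Q$. For integral $Q$, such a code always exists if $\min\{k,dt\}=1$. Otherwise $Q\ge\max\{k,dt\}+1$ is necessary and $Q\ge s-1$ is sufficient.
\end{corollary}

Thus, over a prime field and for $m\ge m_0$, nonlinear schemes admit no new values of $\ell$.

\paragraph{(2) The number of variables must grow.} One might hope that Theorem~\ref{thm:main}, like Theorem~\ref{thm:old}, holds for all $m\ge d$. For $d=m=1$ it does not (Appendix~\ref{app}), so $m_0=2$ is sharp in degree one. In higher degree, no bound on $m$ that is independent of $\ell$ will do.

\begin{theorem}[Exceeding the linear rate with no error]\label{thm:beat}
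Fix $q,s,t,m$ and $d\ge2$ with $s>dt$. There is an $\varepsilon>0$ such that, for all large $\ell$, some perfectly correct $t$-private $s$-server HSS scheme for $\PP$ has download rate at least $k/s+\varepsilon$.

For $(s,d,t)=(3,2,1)$, rate strictly above $1/3$ is possible whenever $\ell\ge Cq^{2m}(m\log q)^3$, where $C$ is an absolute constant.
\end{theorem}

For $(s,d,t)=(3,2,1)$ and fixed $q$, the least $m_0$ for which Theorem~\ref{thm:main} holds is therefore $\Theta(\log\ell)$.

\subsection{Technical Overview}

\paragraph{Finding the group.} Call a set $T$ of $dt$ servers a \emph{cut}. Suppose we can vary the output freely while the messages from $T$ stay fixed. At rate $k/s$, the remaining messages are then in bijection with the output. So for each $\gamma\in\F^\ell$ there is a unique way to change a message tuple outside $T$ so that the output increases by $\gamma$. We call this permutation a \emph{shift}. If the shifts of neighboring cuts commute, then $\Rec$ is linear.

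For $d=1$ it is easy to see why they commute. To evaluate $x+x'$, we can carry out one shift by resharing $x$ and the other by resharing $x'$, and the order does not matter.

\paragraph{Higher degree.} Privacy hides a change of input from only $t$ servers. We therefore split a cut into $d$ groups and hide one factor of each product from each group. A number-on-the-forehead estimate shows that the groups' messages are almost unrelated to the output. The same estimate finds a square of four executions in which two shifts occur in both orders.

\paragraph{Degree two.} With only $O(\log\ell)$ variables, the messages of a cut are long enough to reveal many instances entirely. We show that they cannot afford to do so. Any information that they reveal about one block of terms uses up entropy that other blocks already need. This leads to a recursion in which the entropy deficit of the messages halves after every $O(s)$ terms.

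\paragraph{Few variables.} The servers may add to their messages any masks that cancel in the sum. A hat guessing strategy chooses the masks so that, in every execution, some coordinate of the first server's message is zero. That message then fits in a smaller alphabet.

\subsection{Related Work}

The closest earlier work is~\cite{BW23}, together with its sequel~\cite{BW24}, which extends the characterization to linear schemes of any rate. The converse in Theorem~\ref{thm:main} is the construction of~\cite{BW23}, read over $\F_p$.

Barkol, Ishai and Weinreb~\cite{BIW10} used an argument inspired by communication complexity to prove that additive reconstruction of a $d$-fold product requires $s>dt$, for arbitrary sharing. We use the same idea of hiding $d$ factors from $d$ groups of servers. The estimate that we apply is due to Babai, Nisan and Szegedy~\cite{BNS92}; see~\cite{FG05} for its use with finite field multiplication. The structure of homomorphic secret sharing in Benaloh's sense was studied in~\cite{FD92,KKP19}. There the shares are assumed to lie in groups that are compatible with reconstruction, whereas here such groups have to be found.

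Our degree-two recursion is similar in spirit to alternating extraction~\cite{DP07}. The hat guessing game in Section~\ref{sec:few} comes from~\cite{BHKL08}, and the strategy for it follows Alon, Ben-Eliezer, Shangguan and Tamo~\cite{ABST20}.

\subsection{Open Questions and Future Directions}
\begin{itemize}
\item We do not close the gap between $\max\{k,dt\}+1$ and $s-1$ in Corollary~\ref{cor:amort}. The corollary shows that, even for nonlinear schemes, this is exactly the length problem for \emph{additive} MDS codes~\cite{BGL20}. A recent preprint proves the MDS conjecture for codes that are linear over their whole alphabet~\cite{CHWZ26}, but it does not cover additive codes.
\item For $d\ge3$ our bound on $m$ is linear in $\ell$. We do not know whether $O(\log\ell)$ variables suffice for fixed $q,s,d,t$.
\item Is there a stable version of Theorem~\ref{thm:main} for schemes with a small constant probability of error?
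\end{itemize}

\subsection{Organization}
Section~\ref{sec:prelim} gives definitions. Section~\ref{sec:equiv} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:amort}. Section~\ref{sec:few} proves Theorem~\ref{thm:beat}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} We write $[n]=\{1,\dots,n\}$ and $\cO=\F^\ell$. Elements of $\cO$ are added and multiplied coordinatewise, and characters are additive. A \emph{cut} is a set $T\subseteq[s]$ of size $dt$. Two cuts are \emph{adjacent} if they have exactly $dt-1$ elements in common. We abbreviate $T\cup\{a\}$ to $T+a$.

\subsection{Homomorphic Secret Sharing}

\begin{definition}[HSS]
An $s$-server HSS scheme for $\PP$ consists of finite sets $Z_1,\dots,Z_s$ and three algorithms.
\begin{itemize}
\item $\Share$ maps an element of $\F$ to a random $s$-tuple of shares from a finite set. It is applied independently to each of the $\ell m$ secrets $x^{(i)}_r$, for $i\in[\ell]$ and $r\in[m]$.
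\item $\Eval$ maps $(f_1,\dots,f_\ell)\in\PP$, an index $j$, and the shares of server $j$ to an element $z_j\in Z_j$.
\item $\Rec$ maps $Z=Z_1\times\dots\times Z_s$ to $\cO$.
\end{itemize}
With probability $1$, $\Rec(z_1,\dots,z_s)$ must equal $\out=(f_i(x^{(i)}))_{i\in[\ell]}$. The scheme is \emph{$t$-private} if the joint distribution of any $t$ shares of a secret does not depend on the secret. Its \emph{download rate} is $\log|\cO|/\log|Z|$.
\end{definition}

This is the model of~\cite{FIKW22,BW23}, except that each $Z_j$ may be any finite set. For $T\subseteq[s]$ we write $z_T=(z_j)_{j\in T}$ and $Z_T=\prod_{j\in T}Z_j$. A \emph{sharing} of $x$ is a tuple in the support of $\Share(x)$. An \emph{execution} is a choice of a sharing for every secret. Correctness holds in every execution.

In \emph{CNF sharing}~\cite{ISN89}, a secret is written as a uniformly random sum of \emph{pieces}, one for each $t$-set $U\subseteq[s]$. The piece indexed by $U$ is given to all servers outside $U$. This sharing is $t$-private.

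\subsection{Linear Codes and Labelweights}

\begin{definition}[Labelweight \cite{BW23}]\label{def:lw}
Give each coordinate of a linear code a label from $[s]$. The \emph{labelweight} of a codeword is the number of labels that occur in its support. The labelweight of the code is the minimum over its nonzero codewords.
\end{definition}

We say that $\F_p$-subspaces $V_1,\dots,V_s$ of $\cO$ form an \emph{MDS family} if $\cO$ is the direct sum of any $k$ of them. We will use the following averaging fact several times.
\begin{equation}\label{eq:avg}
\parbox{0.85\textwidth}{If every $k$ of the reals $a_1,\dots,a_s$ have sum at least $A$, then $\sum_j a_j\ge As/k$, with equality only if every $a_j$ equals $A/k$.}
\end{equation}
Indeed, the inequality follows by averaging over $k$-sets. At equality all the $k$-sums agree, and we may exchange one index because $k<s$. In particular, every member of an MDS family has dimension $h=e\ell/k$.

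\begin{lemma}\label{lem:dict}
Let $G$ be a matrix over $\F_p$ with $e\ell$ rows and $e\ell s/k$ labeled columns. Let $V_j\subseteq\F_p^{e\ell}\cong\cO$ be the span of the columns labeled $j$. Then $G$ generates a code of dimension $e\ell$ and labelweight at least $dt+1$ if and only if the $V_j$ form an MDS family. In this case the columns labeled $j$ are a basis of $V_j$.
\end{lemma}
\begin{proof}
The word $\xi^TG$ misses label $j$ exactly when $\xi\perp V_j$. So the first condition says that any $k$ of the $V_j$ span $\cO$. Then any $k$ labels have at least $e\ell$ columns. By \eqref{eq:avg}, each label has exactly $e\ell/k$ columns, so the columns with any $k$ labels form a basis of $\cO$.
\end{proof}

Grouping the coordinates by label, these codes are the $\F_p$-linear MDS codes of length $s$ and size $p^{hk}$ over the alphabet $\F_p^h$.

\section{HSS Schemes and Good Labelweight Codes}\label{sec:equiv}

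We first give a criterion for $\Rec$ to be linear. We then verify it for schemes of optimal rate, and finally prove the converse.

\subsection{A Local Criterion for Linearity}

\begin{definition}[Shifts]
The map $\Rec$ is \emph{regular} if, for every cut $T$ and every $\zeta\in Z_T$, the map $\Rec(\zeta,\cdot):Z_{[s]\setminus T}\to\cO$ is a bijection. In this case, for $\gamma\in\cO$, the \emph{shift} $\tau_{T,\gamma}$ sends $z\in Z$ to the unique $z'$ with $z'_T=z_T$ and $\Rec(z')=\Rec(z)+\gamma$.
\end{definition}

Two shifts of the same cut commute, since $\tau_{T,\gamma}\tau_{T,\gamma'}=\tau_{T,\gamma+\gamma'}$.

\begin{lemma}\label{lem:local}
Suppose that $\Rec$ is regular and that shifts of adjacent cuts commute. Then there are an MDS family $V_1,\dots,V_s$ and bijections $\alpha_j:Z_j\to V_j$ with $\Rec(z)=\sum_j\alpha_j(z_j)$ for all $z\in Z$.
\end{lemma}
\begin{proof}
Suppose that $z'$ agrees with $z$ outside coordinate $i$, and that $z''$ agrees with $z$ outside coordinate $j$. We allow $i=j$. Put $\gamma=\Rec(z')-\Rec(z)$ and $\gamma'=\Rec(z'')-\Rec(z)$. Choose a set $T_0$ of size $dt-1\le s-2$ that avoids $i$ and $j$. Choose $b\notin T_0+j$, taking $b=i$ if $i\ne j$. Then $z''=\tau_{T_0+b,\gamma'}z$. Define
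\[ z^*=\tau_{T_0+b,\gamma'}z',\qquad\text{so that}\qquad \Rec(z^*)=\Rec(z)+\gamma+\gamma'. \]
For every $a\notin T_0+i$ we have $z'=\tau_{T_0+a,\gamma}z$. Commuting the two shifts gives $z^*=\tau_{T_0+a,\gamma}z''$. As $a$ varies, this shows that $z^*$ agrees with $z''$ outside coordinate $i$. If $i\ne j$, we also have $z^*_i=z'_i$, because $b=i$.

Fix $o\in Z$ with $\Rec(o)=0$. Let $\alpha_j(x)$ be the value of $\Rec$ at the tuple obtained from $o$ by replacing coordinate $j$ with $x$. The case $i\ne j$ above says that the effect on $\Rec$ of changing coordinate $i$ does not depend on coordinate $j$. Hence $\Rec(z)=\sum_j\alpha_j(z_j)$.

The case $i=j$ with $z=o$ says that $V_j=\alpha_j(Z_j)$ is closed under addition, so it is an $\F_p$-subspace. Finally, regularity at the tuples $o_T$ shows that each $\alpha_j$ is injective and that the $V_j$ form an MDS family.
\end{proof}

In Sections~\ref{sec:alld} and~\ref{sec:two} we fix a $t$-private scheme of rate at least $k/s$, so that
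\[ |Z|\le N:=q^{\ell s/k}. \]
We show that $|Z|=N$ and that the hypotheses of Lemma~\ref{lem:local} hold. By Lemma~\ref{lem:dict}, this proves the forward direction of Theorem~\ref{thm:main}. In each section the scheme is applied to a single tuple $(f,\dots,f)$.

\subsection{Optimal-Download HSS Implies Good Labelweight Codes}\label{sec:alld}

Here we treat the case $d=1$, $m\ge2$, and the case $d\ge2$, $m\ge d2^{d+3}\ell s/k$. Let $M=\lfloor m/2d\rfloor$, and identify $\F^M$ with the field $\mathbb K=\F_{q^M}$. For $X_1,\dots,X_d\in\mathbb K^\ell$, define
\[ g(X_1,\dots,X_d)=\bigl(\mathrm{Tr}_{\mathbb K/\F}(X_{1,i}\cdots X_{d,i})\bigr)_{i\in[\ell]}\in\cO . \]
Each coordinate of $g$ is a $d$-linear form over $\F$ in $dM$ variables. Put
\[ \beta=\bigl((d-1)q^{-M}\bigr)^{1/2^{d-1}} . \]
Then $\beta\le N^{-6}$. This is clear for $d=1$. For $d\ge2$ it follows from $M\ge3\cdot2^d\ell s/k+d-1$.

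The next lemma is the standard estimate of~\cite{BNS92}, stated for shared inputs.

\begin{lemma}\label{lem:bns}
Let $Y_1,\dots,Y_d$ be independent finite random variables. Let $X_r$ and $\Omega_r$ be functions of $Y_r$, with $X_r$ uniform on $\mathbb K^\ell$ and independent of $\Omega_r$. Let $\phi_r$ be a function of $(Y_1,\dots,Y_d)$, with $|\phi_r|\le1$, that depends on $Y_r$ only through $\Omega_r$. Then for every nontrivial character $\chi$ of $\cO$,
\[ \Bigl|\E\Bigl[\chi(g(X_1,\dots,X_d))\prod_{r=1}^d\phi_r\Bigr]\Bigr|\le\beta . \]
\end{lemma}
\begin{proof}
After conditioning on all the $\Omega_r$, we may assume that $\phi_r$ does not depend on $Y_r$. Apply Cauchy--Schwarz for $r=1,\dots,d-1$ in turn. Step $r$ discards the copies of $\phi_r$ and introduces an independent copy $\tilde Y_r$ of $Y_r$. By multilinearity, it replaces $X_r$ with the uniform variable $\Delta_r=X_r-\tilde X_r$. The copies of $\phi_d$ that remain at the end do not depend on $Y_d$. So the $2^{d-1}$-th power of the left side is at most
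\[ \E_{\Delta}\bigl|\E_{X_d}\,\chi(g(\Delta_1,\dots,\Delta_{d-1},X_d))\bigr| . \]
Fix a coordinate $i$ on which $\chi$ is nontrivial. The inner expectation vanishes unless $\Delta_{1,i}\cdots\Delta_{d-1,i}=0$, which has probability at most $(d-1)q^{-M}$.
\end{proof}

We combine this with Fourier inversion. Let $E$ be an event and let $\xi$ be a random element of a finite abelian group $\Gamma$. If $|\E[1_E\,\chi(\xi)]|\le\beta$ for every nontrivial character $\chi$, then
\begin{equation}\label{eq:four}
\bigl|\Pr[E,\ \xi=a]-\Pr[E]/|\Gamma|\bigr|\le\beta\qquad\text{for all }a\in\Gamma .
\end{equation}

We run the scheme on
\[ \out=g(X_1,\dots,X_d)+g(X'_1,\dots,X'_d) \]
with independent uniform inputs, fixing a sharing of $0$ for each unused variable. Let $Y_r$ consist of $X_r$ and all its shares, and define $Y'_r$ similarly. Let $\mu$ be the resulting distribution of $z$.

\begin{lemma}\label{lem:regular}
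We have $|Z|=N$, the map $\Rec$ is regular, and $\mu(z)\ge1/(2N)$ for all $z\in Z$.
\end{lemma}
\begin{proof}
Split a cut $T$ into $t$-sets $S_1,\dots,S_d$, and let $\zeta\in Z_T$. Condition on $Y'_1,\dots,Y'_d$. Apply Lemma~\ref{lem:bns} with $\phi_r=1[z_{S_r}=\zeta_{S_r}]$, taking $\Omega_r$ to be the shares of $X_r$ held by $S_r$. Privacy gives the required independence. By \eqref{eq:four},
\begin{equation}\label{eq:cut}
\bigl|\Pr[z_T=\zeta,\ \out=u]-\Pr[z_T=\zeta]/|\cO|\bigr|\le\beta\qquad\text{for all }u\in\cO .
\end{equation}
So $\Rec(\zeta,\cdot)$ is onto whenever $\Pr[z_T=\zeta]>|\cO|\beta$. The most likely $\zeta$ has probability at least $1/N>|\cO|\beta$. Hence $|Z_{[s]\setminus T}|\ge|\cO|$ for every cut $T$. By \eqref{eq:avg}, $|Z|=N$ and $|Z_j|^k=|\cO|$ for all $j$. In particular $N\ge2^s\ge4$.

Now suppose that $z_T=z'_T=\zeta$. If $\Pr[z_T=\zeta]>|\cO|\beta$, then $\Rec(\zeta,\cdot)$ is a bijection, and \eqref{eq:cut} gives $|\mu(z)-\mu(z')|\le2\beta$. Otherwise both values lie in $[0,|\cO|\beta]$. In either case they differ by at most $|\cO|\beta$.

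Any two tuples are joined by at most $s$ changes of a single coordinate, and each such change preserves some cut. Starting from the most likely tuple, we get $\mu(z)\ge1/N-s|\cO|\beta\ge1/(2N)$ for all $z$. Thus every $\zeta\in Z_T$ has probability at least $|\cO|/(2N)>|\cO|\beta$, and $\Rec$ is regular.
\end{proof}

\begin{lemma}\label{lem:commute}
Shifts of adjacent cuts commute.
\end{lemma}
\begin{proof}
Write the two cuts as $T=T^*\cup S$ and $T'=T^*\cup S'$. Here $S$ and $S'$ are $t$-sets, and $T^*\subseteq T\cap T'$ is a disjoint union of $t$-sets $S_1,\dots,S_{d-1}$.

Let $A^0,A^1$ be two copies of $Y_d$ that give the same shares to $S$ and are independent conditioned on those shares. Let $B^0,B^1$ be copies of $Y'_d$, defined in the same way using $S'$. For $a,b\in\{0,1\}$, let $z^{ab}$ be the message tuple when $A^a$ and $B^b$ are used and all other variables are left unchanged. The output of this execution has the form $u^a+v^b$, where $u^a$ and $v^b$ are the two values of $g$. By construction,
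\begin{equation}\label{eq:square}
z^{0b}_S=z^{1b}_S,\qquad z^{a0}_{S'}=z^{a1}_{S'} .
\end{equation}

Fix $\zeta\in Z_T$. Let $E$ be the event that $z^{00}_S=\zeta_S$ and $z^{ab}_{T^*}=\zeta_{T^*}$ for all $a,b$. Conditioned on the common shares and on the other variables, $A^0,A^1,B^0,B^1$ are independent. Two applications of Cauchy--Schwarz, followed by Jensen's inequality, give
\[ \Pr[E]\ge\Pr[z^{ab}_T=\zeta\text{ for all }a,b]\ge\Pr[z_T=\zeta]^4\ge\bigl(|\cO|/2N\bigr)^4 . \]

Let $\xi=(u^0+v^0,\ u^1-u^0,\ v^1-v^0)\in\cO^3$. A nontrivial character of $\xi$ can be written as $\chi_0(u^0)\chi_1(u^1)\psi_0(v^0)\psi_1(v^1)$, where at least one of $\chi_0,\chi_1,\psi_1$ is nontrivial. Accordingly, we apply Lemma~\ref{lem:bns} to
\[ (Y_1,\dots,Y_{d-1},A^0),\qquad(Y_1,\dots,Y_{d-1},A^1),\qquad\text{or}\qquad(Y'_1,\dots,Y'_{d-1},B^1), \]
conditioning on everything else. By privacy, the secret in the last variable is still uniform. For $r<d$, let $\phi_r$ indicate that $z^{ab}_{S_r}=\zeta_{S_r}$ for all $a,b$. Let $\phi_d$ be the product of $1[z^{00}_S=\zeta_S]$ and the other three characters. It does not depend on the last variable; in the case of $A^0$ this follows from $z^{00}_S=z^{10}_S$. So \eqref{eq:four} applies. Since
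\[ \Pr[E]/|\cO|^3\ge1/(8N^4)>\beta, \]
every value of $\xi$ occurs together with $E$.

Given $z\in Z$ and $\gamma,\gamma'\in\cO$, take $\zeta=z_T$ and an outcome in $E$ with $\xi=(\Rec(z),\gamma,\gamma')$. Regularity and \eqref{eq:square} give $z^{00}=z$, $z^{10}=\tau_{T,\gamma}z$ and $z^{01}=\tau_{T',\gamma'}z$. They also give
\[ \tau_{T,\gamma}z^{01}=z^{11}=\tau_{T',\gamma'}z^{10}, \]
as required.
\end{proof}

\subsection{Degree Two with Logarithmically Many Variables}\label{sec:two}

Now let $d=2$ and $m\ge125\,s\Lambda$, where $\Lambda=\log(s\ell\log q)\ge\log3$. We take $f$ to be the inner product of length $\lfloor m/2\rfloor$, and we regard the $\ell$ instances of each variable as one element of $\cO$.

A \emph{block} of length $n$ is a set of $n$ terms of the inner product. It contributes $\ip xy=\sum_jx_jy_j$ to $\out$, where $x,y\in\cO^n$. We call $x$ its \emph{seed} and $y$ its \emph{source}. A \emph{context} is any fixed choice of sharings for all secrets outside the blocks under discussion.

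For each $t$-set $U$, privacy lets us fix one sharing of each element of $\F$ so that all these sharings agree on $U$. A variable shared in this way is \emph{hidden from $U$}, and $z_U$ does not depend on its value. Set
\[ \delta=\frac1{30s},\qquad K=\Bigl\lceil\log\frac{s\log|\cO|}{\delta}\Bigr\rceil,\qquad M=\Bigl\lceil2+2\log\frac{2s\ell}{\delta}\Bigr\rceil . \]
Blocks of length $3$ are called \emph{short}, and blocks of length $M$ are called \emph{long}.

\begin{definition}[Gadget]
Let $S$ be a $t$-set, let $W=[s]\setminus S$, and let $w=|W|=k+t$. Arrange $W$ in a cycle, and let $U_1,\dots,U_w$ be its intervals of length $t$. An \emph{$S$-gadget} consists of $K$ rounds of $w$ short blocks, followed by one round of $w$ long blocks. All sources are hidden from $S$. In each round, the seed of the $i$-th block is hidden from $U_i$.
\end{definition}

We will use two gadgets, one more long block, and two more terms. Since $K\le2\Lambda+6$ and $M\le4\Lambda+15$, the number of terms needed is
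\[ 2w(3K+M)+M+2\le62\,s\Lambda\le\lfloor m/2\rfloor . \]

\begin{lemma}[Short blocks reach most messages]\label{lem:short}
Suppose that $|Z_W|^k\le|\cO|^w$. Fix a context for the short blocks of an $S$-gadget. Choose their seeds and $\zeta\in Z_W$ independently and uniformly. With probability at least $1-\delta$, some choice of their sources gives $z_W=\zeta$.
\end{lemma}
\begin{proof}
Number the short blocks $1,\dots,Kw$, and make all seeds and sources independent and uniform. Let $H_b$ and $I_b$ denote entropy and mutual information conditioned on all seeds and on the sources of the blocks after $b$. Define
\begin{gather*}
D_b=\log|Z_W|-H_b(z_W),\qquad E_b(U)=\log|\cO|-H_b(\out\mid z_U),\\
\cE_b=\sum_{i=1}^wE_b(U_i).
\end{gather*}
These quantities are nonnegative and nonincreasing in $b$.

The seeds determine $z_S$, so $H_b(z_W\mid z_{U_i})\ge H_b(\out\mid z_{U_i})$. Each element of $W$ lies in exactly $t$ of the sets $U_i$. Shearer's inequality~\cite{CGFS86} therefore gives $\sum_iH_b(z_{U_i})\ge tH_b(z_W)$. Hence
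\[ kH_b(z_W)\ge\sum_iH_b(z_W\mid z_{U_i})\ge w\log|\cO|-\cE_b\ge k\log|Z_W|-\cE_b , \]
and in particular $D_b\le\cE_b$.

Next, suppose that block $b$ has seed $x$, hidden from $U$, and source $y$. Write $\out=\ip xy+v$. Then $x$ is independent of the tuple formed by $y$, $v$, $z_U$, the other seeds and the later sources. Put $x^{(0)}=x$. For $j=1,2,3$, obtain $x^{(j)}$ from $x$ by adding the all-ones vector to $x_j$. Each $x^{(j)}$ is uniform, and given $x$, the four values $\ip{x^{(j)}}y+v$ determine $(y,v)$. By subadditivity of entropy,
\[ 4H_b(\out\mid z_U)\ge H_b(y,v\mid z_U)=3\log|\cO|-I_b(y;z_U)+H_{b-1}(\out\mid z_U). \]
Since $I_b(y;z_U)\le I_b(y;z_W)=D_{b-1}-D_b$, we obtain
\[ E_b(U)\le\tfrac14\bigl(E_{b-1}(U)+D_{b-1}-D_b\bigr). \]

Sum this over the round of blocks $b+1,\dots,b+w$, and use monotonicity. The result is
\[ \cE_{b+w}\le\tfrac14(\cE_b+D_b)\le\tfrac12\cE_b . \]
Thus $D_{Kw}\le2^{-K}w\log|\cO|\le\delta$. By Jensen's inequality, the support of $z_W$ given the seeds has expected size at least $2^{-\delta}|Z_W|\ge(1-\delta)|Z_W|$.
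\end{proof}

\begin{lemma}[Long blocks reach every output]\label{lem:long}
Let $P\subseteq\cO^M$ have density at least $1/s$, and let $v:P\to\cO$ be any function. For all but a $\delta$ fraction of $x\in\cO^M$, the map $y\mapsto\ip xy+v(y)$ sends $P$ onto $\cO$.
\end{lemma}
\begin{proof}
Let $P'$ be the set of exceptional $x$, and let $\rho$ be its density. For $x\in P'$, let $\gamma(x)$ be a value that is missed. Fourier inversion gives
\[ 0=\sum_\chi\E_{x,y}\Bigl[1_{P'}(x)\,\overline{\chi(\gamma(x))}\cdot1_P(y)\,\chi(v(y))\cdot\chi(\ip xy)\Bigr]. \]
The trivial character contributes at least $\rho/s$. If $\chi$ is nontrivial on exactly $r$ coordinates, then one application of Cauchy--Schwarz (Lindsey's lemma) bounds its term by $q^{-Mr/2}$ in absolute value. Therefore
\[ \rho/s\le\bigl(1+q^{1-M/2}\bigr)^\ell-1\le2\ell q^{1-M/2}\le\delta/s .\qedhere \]
\end{proof}

\begin{lemma}[A gadget reaches every message]\label{lem:gadget}
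Suppose that $|Z_W|^k\le|\cO|^w$. Then equality holds. Moreover, fix any context for an $S$-gadget and any $\zeta\in Z_W$. With probability greater than $9/10$ over uniform seeds, some choice of sources gives $z_W=\zeta$.
\end{lemma}
\begin{proof}
At \emph{stage} $i$, for $0\le i\le w$, we may choose the sources of the short blocks and of the first $i$ long blocks. All other values in the gadget are uniformly random. Let $p_i(\zeta)$ be the probability that no choice gives $z_W=\zeta$. This is nonincreasing in $i$. Averaging Lemma~\ref{lem:short} over the long blocks, we find $\zeta^0$ with $p_0(\zeta^0)\le\delta$.

Let $(x,y)$ be the $i$-th long block, and fix all the other random values of stage $i-1$. Given $\zeta$, let $P$ be the set of $y$ for which some choice at stage $i-1$ gives $z_{U_i}=\zeta_{U_i}$. Neither $P$ nor the choices that witness it need depend on $x$, since $x$ is hidden from $U_i$.

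The expected density of $P$ is at least $1-p_{i-1}(\zeta)$. By Markov's inequality, its density is at least $1/s$ except with probability $p_{i-1}(\zeta)/(1-1/s)$. When the density is at least $1/s$, Lemma~\ref{lem:long} shows that, for all but a $\delta$ fraction of $x$, every output can be obtained at stage $i$ with $z_{U_i}=\zeta_{U_i}$. The sources do not affect $z_S$. So these executions have at least $|\cO|$ distinct values of $z_{W\setminus U_i}$.

Taking $\zeta=\zeta^0$ shows that $|Z_{W\setminus U_i}|\ge|\cO|$ for every $i$. The product of these inequalities is $|Z_W|^k\ge|\cO|^w$, so all of them are equalities. The executions above therefore reach \emph{every} value of $z_{W\setminus U_i}$. Hence
\[ p_i(\zeta')\le\frac{p_{i-1}(\zeta)}{1-1/s}+\delta\qquad\text{whenever }\zeta'_{U_i}=\zeta_{U_i}. \]

The sets $W\setminus U_i$ cover $W$, so $w$ such steps lead from $\zeta^0$ to any $\zeta$. As $w\le s-1$, we get
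\[ p_w(\zeta)\le(1-1/s)^{-w}(w+1)\delta<3s\delta=1/10 .\qedhere \]
\end{proof}

Let $S$ consist of $t$ servers with the largest sets $Z_j$. Then $|Z_W|\le|Z|^{w/s}\le|\cO|^{w/k}$, and Lemma~\ref{lem:gadget} forces equality throughout. It follows that $|Z|=N$ and that all the $Z_j$ have the same size. So Lemma~\ref{lem:gadget} applies to every $t$-set $S$.

\begin{lemma}\label{lem:four}
Let $S$ and $U$ be disjoint $t$-sets. Let $\zeta\in Z_S$, and for $\nu\in[4]$ let $\zeta^\nu\in Z_U$ and $u^\nu\in\cO$. Consider an $S$-gadget, a $U$-gadget and one more long block, together with four contexts for them that give the same shares to $S$. Then there are four executions, one in each context, that give the same shares to $S$ and such that the $\nu$-th has
\[ z_S=\zeta,\qquad z_U=\zeta^\nu,\qquad\out=u^\nu . \]
\end{lemma}
\begin{proof}
In the extra block, hide the seed $x$ from $U$ and the source $y$ from $S$. Choose the seeds of both gadgets uniformly at random.

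Let $P_\nu$ be the set of $y$ for which, in context $\nu$, some choice of the sources of the $S$-gadget gives $z_U=\zeta^\nu$. This set does not depend on $x$ or on the sources of the $U$-gadget. Let $P'$ be the set of $x$ for which some choice of the sources of the $U$-gadget gives $z_S=\zeta$. This set does not depend on $y$, on the sources of the $S$-gadget, or on $\nu$.

By Lemma~\ref{lem:gadget}, each of these five sets has expected density greater than $9/10$. So we can fix the seeds of the gadgets in such a way that all five have density at least $1/2$.

Apply Lemma~\ref{lem:long} to each $P_\nu$, where $v(y)$ is the contribution of the $S$-gadget under a choice of sources witnessing $y\in P_\nu$. Since $4\delta<1/2$, some $x\in P'$ is exceptional for none of the four sets. Fix this $x$, and fix sources of the $U$-gadget that witness $x\in P'$. In each context, every output can now be obtained with $z_S=\zeta$ and $z_U=\zeta^\nu$. To do so we change only $y$ and the sources of the $S$-gadget, and these are hidden from $S$.
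\end{proof}

In particular, $\Rec(\zeta,\zeta^1,\cdot)$ is onto for all $\zeta$ and $\zeta^1$. Since its domain has size $|\cO|$, the map $\Rec$ is regular.

\begin{lemma}
Shifts of adjacent cuts commute.
\end{lemma}
\begin{proof}
Write the cuts as $S\cup U$ and $S\cup U'$, where $S,U,U'$ are $t$-sets and $S$ is disjoint from the other two. Let $\tau=\tau_{S\cup U,\gamma}$ and $\tau'=\tau_{S\cup U',\gamma'}$, and fix $z\in Z$.

We use two more terms $xy+x'y'$. Here $y$ and $y'$ are hidden from $S$, $x$ is hidden from $U$, and $x'$ is hidden from $U'$. By Lemma~\ref{lem:four} and regularity, there are four executions with $x=x'=0$ that give the same shares to $S$ and have the following values.
\[
\begin{array}{c|cccc}
\nu&1&2&3&4\\\hline
\text{messages}&z&\tau z&\tau'z&\tau\tau'z\\
(y,y')&(\gamma,\gamma')&(0,\gamma')&(\gamma,0)&(0,0)
\end{array}
\]
For $a,b\in\{0,1\}$, let $z_\nu^{ab}$ be the messages of execution $\nu$ after we set $x=(a,\dots,a)$ and $x'=(b,\dots,b)$. This adds $ay+by'$ to the output. Changing $a$ preserves the messages of $U$, and changing $b$ preserves those of $U'$.

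For fixed $(a,b)$, the messages of $S$ do not depend on $\nu$. By regularity, two of the tuples $z_\nu^{ab}$ are therefore equal as soon as they have the same output and agree on $U$ or on $U'$. We apply this repeatedly, noting that all four tuples $z_\nu^{11}$ have output $\Rec(z)+\gamma+\gamma'$.
\begin{itemize}
\item Comparing on $U$ gives $z_1^{10}=z_2^{10}$ and $z_3^{10}=z_4^{10}$. Comparing on $U'$ then gives $z_1^{11}=z_2^{11}$ and $z_3^{11}=z_4^{11}$.
\item Comparing on $U'$ gives $z_1^{01}=z_3^{01}$. Comparing on $U$ then gives $z_1^{11}=z_3^{11}$.
\item Hence $z_2^{11}=z_4^{11}$, and comparing on $U$ gives $z_2^{01}=z_4^{01}$.
\end{itemize}
The last equality shows that $\tau z$ and $\tau\tau'z$ agree on $U'$. They also agree on $S$, and their outputs differ by $\gamma'$. Thus $\tau\tau'z=\tau'\tau z$.
\end{proof}

This completes the forward direction of Theorem~\ref{thm:main}.

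\subsection{Good Labelweight Codes Imply Optimal-Download HSS}\label{sec:conv}

For completeness we recall the construction of~\cite{BW23}, in the form needed in Section~\ref{sec:few}. By Lemma~\ref{lem:dict}, we may start from an MDS family $V_1,\dots,V_s$.

Use CNF sharing, and expand each $f_i$ into monomials in the pieces. A monomial involves at most $d$ pieces, so it is known to all servers outside some cut. Grouping the monomials gives $\out=\sum_Tw_T$, where $T$ ranges over the cuts and $w_T\in\cO$ is known to all servers outside $T$. Write $w_T=\sum_{j\notin T}w_{T,j}$ with $w_{T,j}\in V_j$. Server $j$ sends
\[ z_j=\sum_{T\not\ni j}w_{T,j}\in V_j , \]
and the client adds the messages. The rate is $k/s$, and the matrix of $\Rec$ is the given generator matrix. This proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:amort}]
The number $Q=p^{e\ell/k}$ is an integer exactly when $h=e\ell/k$ is. So the equivalence follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:dict}. If $\min\{k,dt\}=1$, take a repetition code or a single parity check code. The two bounds on $Q$ are those of Theorem~\ref{thm:old}, applied over $\F_p$ with $j=h$.
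\end{proof}

\section{Schemes with Few Variables}\label{sec:few}

In this section we prove Theorem~\ref{thm:beat}.

\subsection{A Guessing Game}

The first lemma gives a strategy for hat guessing on a complete bipartite graph. The argument follows~\cite{ABST20}.

\begin{lemma}\label{lem:hats}
For $c\ge2$ there are integers $a,b$ with $a+b=O(c^2\log^3c)$, and maps $\phi:[c]^b\to[c]^a$ and $\psi:[c]^a\to[c]^b$, with the following property. For all $x\in[c]^a$ and $y\in[c]^b$, either $\phi(y)$ agrees with $x$ in some coordinate, or $\psi(x)$ agrees with $y$ in some coordinate.
\end{lemma}
\begin{proof}
Let $a=\lceil c\ln(2c)\rceil$ and $b=\lfloor a^2\log c\rfloor+1$, and choose $\psi$ at random. For $a$ distinct vectors $x$ and a coordinate $i$, the values $\psi(x)_i$ fail to cover $[c]$ with probability at most $c(1-1/c)^a\le1/2$. Since $c^{a^2}2^{-b}<1$, we can fix $\psi$ so that the images of any $a$ distinct vectors cover $[c]$ in some coordinate.

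Then for each $y$, fewer than $a$ vectors $x$ have $\psi(x)_i\ne y_i$ for all $i$. List these vectors, and let $\phi(y)_i$ be the $i$-th coordinate of the $i$-th one. Choose the remaining coordinates of $\phi(y)$ arbitrarily.
\end{proof}

We deduce that parties who cannot communicate can still produce additive shares of any function in at least one of many rounds.

\begin{lemma}\label{lem:game}
For all $r,c\ge2$ there is an integer $L=L(r,c)$ with the following property. Let $A_1,\dots,A_r$ be sets of size at most $c$, let $\Gamma$ be an abelian group, and let $F_1,\dots,F_L:\prod_\nu A_\nu\to\Gamma$. Then there are maps $u_\nu:A_\nu^L\to\Gamma^L$ such that, for all inputs $a_\nu\in A_\nu^L$, some round $i\in[L]$ satisfies
\[ \sum_{\nu=1}^ru_\nu(a_\nu)_i=F_i(a_{1,i},\dots,a_{r,i}). \]
Moreover, $L(2,c)=O(c^2\log^3c)$.
\end{lemma}
\begin{proof}
Let $r=2$. After extending the $F_i$, we may assume that $A_1=A_2=[c]$. Take $L=a+b$ from Lemma~\ref{lem:hats}. Let $x$ be the input of party~1 in the first $a$ rounds, and let $y$ be the input of party~2 in the last $b$ rounds. In the first $a$ rounds, party~1 outputs $0$, and party~2 evaluates $F_i$ using $\phi(y)$ as a guess for $x$. In the last $b$ rounds the roles are reversed, with the guess $\psi(x)$. The equation holds in any round in which the guess is correct.

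For $r>2$, let $L'=L(r-1,c^2)$ and $L''=L(2,c^{L'})$. Take $L''$ groups of $L'$ rounds. In each group, use the strategy for $r-1$ parties in which the last two parties are merged. The merged party's output in a group is a function $A_{r-1}^{L'}\times A_r^{L'}\to\Gamma^{L'}$. The last two parties apply the case $r=2$ to these $L''$ functions. In some group their outputs add up to the merged party's output, and that group contains a round of the required kind.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:beat}}

Let $\ell_1=k\lceil\log_qs\rceil$. By Theorem~\ref{thm:old} and Lemma~\ref{lem:dict}, there is an MDS family $V_1,\dots,V_s$ in $\F^{\ell_1}$. Let $Q=|V_1|$. We run the scheme of Section~\ref{sec:conv} in $L$ parallel rounds, each on $\ell_1$ instances.

For each $t$-set $U$ with $1\notin U$, let $a_{U,i}\in\F^{m\ell_1}$ be the vector of all pieces indexed by $U$ in round $i$. The message of server~1 in round $i$ is a function $F_i((a_{U,i})_U)\in V_1$, and every server knows the function $F_i$. Apply Lemma~\ref{lem:game} with one party for each such $U$, so that
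\[ L=L\Bigl(\tbinom{s-1}{t},\,q^{m\ell_1}\Bigr). \]
We obtain masks $u_{U,i}\in V_1$ that every server outside $U$ can compute.

Since $d\ge2$, we have $s-t-1\ge k$. So for each $U$ we can choose a $k$-set $J_U$ that is disjoint from $U+1$. Write
\[ u_{U,i}=\sum_{j\in J_U}u_{U,i,j},\qquad u_{U,i,j}\in V_j . \]
In round $i$, server~1 subtracts $u_{U,i}$ from its message, and each server $j\in J_U$ adds $u_{U,i,j}$ to its message. This is done for every $U$.

The sum of the messages in each round is unchanged, so the scheme is still perfectly correct. The sharing is unchanged, so it is still $t$-private. By Lemma~\ref{lem:game}, server~1 now sends $0$ in at least one round of every execution. We may therefore take
\[ |Z_1|=Q^L-(Q-1)^L<Q^L,\qquad|Z_j|=Q^L\quad(j>1), \]
and the rate is some $\rho>k/s$.

For large $\ell$, split the instances into batches of size $L\ell_1$, padding the last batch. The rate tends to $\rho$ as $\ell\to\infty$, even if each server's total message must be a whole number of bits. This proves the first assertion.

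For $(s,d,t)=(3,2,1)$ we may take $\ell_1=1$ and $V_j=\F$. There are two parties, so $L=O(q^{2m}(m\log q)^3)$. For any $\ell\ge L$, use the scheme above on $L$ of the instances and the scheme of Section~\ref{sec:conv} on the rest. The rate is strictly greater than $1/3$. \qed

\appendix
\section{Example: One Variable Is Not Enough}\label{app}

Let $q=4$, $s=2$ and $d=t=m=\ell=1$, and fix a bijection $\iota:\mathbb Z/4\mathbb Z\to\F_4$. To share $x$, choose independently for each $f\in\POLY_{1,1}(\F_4)$ a uniformly random pair $(a_f,b_f)$ in $\mathbb Z/4\mathbb Z$ with $\iota(a_f+b_f)=f(x)$. Give all the $a_f$ to server~1 and all the $b_f$ to server~2. To evaluate $f$, the servers send $a_f$ and $b_f$, and the client computes $\Rec(a,b)=\iota(a+b)$. This scheme is $1$-private and has rate $1/2=k/s$.

Suppose that $\Rec$ became $\F_2$-linear after renaming the messages. Then $\Rec(a,b)=\alpha_1(a)+\alpha_2(b)$ for some maps $\alpha_1,\alpha_2$ into $\F_4$. This would give
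\[ \iota(0)+\iota(2)=\Rec(0,0)+\Rec(1,1)=\Rec(0,1)+\Rec(1,0)=\iota(1)+\iota(1)=0 , \]
contradicting the injectivity of $\iota$. So Theorem~\ref{thm:main} fails for $d=m=1$.

\end{document}
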